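# The exact order of normal approximation for Poisson U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the Kolmogorov and Wasserstein distances between the normal law and any standardized square-integrable Poisson U-statistic with nonnegative kernel. For bounded order, the answer is a truncated third moment of the chaos kernels, with no contraction terms. This gives a Lindeberg–Feller theorem, and it shows that both distances are bounded by a constant times the skewness. The upper bounds extend to signed kernels. For the rescaled marked U-statistics of Lachièze-Rey and Peccati, we obtain the central limit theorem under second moments and the optimal rate under third moments.

## 1. Introduction

Let $\eta$ be a Poisson process with $\sigma$-finite intensity $\mu$ on a space $\mathbb X$. A U-statistic $F=\sum_{\mathbf x\in\eta^k_{\neq}}K(\mathbf x)$ with symmetric kernel $K$ has chaos kernels
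$$f_j(x_1,\dots,x_j)=\binom kj\int K(x_1,\dots,x_j,\mathbf y)\,\mu^{k-j}(d\mathbf y),\qquad 1\le j\le k;$$
see [RS]. Put $\sigma^2=\operatorname{Var}F$ and $W=(F-EF)/\sigma$. Write $d_K$ and $d_W$ for the Kolmogorov and Wasserstein distances between $W$ and a standard normal variable $N$.

We prove that for every $K\ge0$ with $F\in L^2$ and $\sigma>0$,
$$d_K\asymp d_W\asymp\sum_{j=1}^k\int\min\Big(\frac{f_j^2}{\sigma^2},\frac{f_j^3}{\sigma^3}\Big)\,d\mu^j, \tag{1}$$
with constants depending only on $k$.

### 1.1 Previous results

**Fourth-order bounds.** Reitzner and Schulte [RS] and Lachièze-Rey and Peccati [LP1, LP2] bounded $d_W$ by fourth-order integrals of the kernels, such as contraction norms. Schulte [S] and Eichelsbacher and Thäle [ET] obtained corresponding bounds on $d_K$. For nonnegative kernels, [LP1] gives a necessary and sufficient condition for asymptotic normality, provided $W^4$ is uniformly integrable. Within a single chaos, both distances are $O(\sqrt{EW^4-3})$ [DP, DVZ, Z].

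**General Poisson functionals.** The second-order Poincaré inequalities of [LPS] use fourth moments of first and second differences; see [BPT, TY] for refinements. Trauthwein [T] reduced the requirement to moments of order $2p$, $1<p\le2$. In volume $n$, her applications have rate $n^{1/p-1}$, so the rate $n^{-1/2}$ still needs four moments. She left open whether the slower rates are optimal. Her bounds are applied to heavy-tailed networks in [HLO].

**Lower bounds.** Azmoodeh and Peccati [AP] proved asymptotic lower bounds on $d_W$ under additional hypotheses, with applications to U-statistics of order two. Reverse Berry–Esseen inequalities for independent summands are classical [HB].

### 1.2 Main results

We allow sums of U-statistics of different, possibly unbounded, orders. Points are counted with multiplicity, and $\cup$ always means disjoint union. On finite configurations define a measure $dS$ by
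$$\int a(S)\,dS=a(\emptyset)+\sum_{j\ge1}\frac1{j!}\int a(\{x_1,\dots,x_j\})\,d\mu^j .$$
For a measurable function $a$ of finite configurations (a *kernel*) and a functional $G$, put
$$U_a=\sum_{S\subset\eta\text{ finite}}a(S),\qquad a_*(A)=\int a(A\cup B)\,dB,\qquad \Delta_SG=G(\eta\cup S)-G(\eta).$$
The kernel has *order at most $k$* if it vanishes for $|S|>k$.

Throughout, $F=U_h$ with $h(\emptyset)=0$, and we assume that $\bar F:=U_{|h|}\in L^2$ and $\sigma>0$. The U-statistic above corresponds to $h=k!K$ on $k$-point sets, in which case $h_*=j!f_j$ on $j$-point sets.

Let $\psi(z)=z^2/(1+z)$ and $\chi(z)=z\psi(z)$, so that $\chi(z)\asymp\min(z^2,z^3)$. Define
$$L=\int\frac{|h(S)|}{\sigma}\,E\psi\Big(\frac{\Delta_S\bar F}{\sigma}\Big)dS,$$
$$\Lambda=\int_{A\ne\emptyset}\chi\Big(\frac{|h|_*(A)}\sigma\Big)dA,\qquad \Lambda_D=\int E\chi\Big(\frac{\Delta_{\{x\}}\bar F}{\sigma}\Big)\mu(dx).$$

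**Theorem 1.** There are absolute constants $c,C>0$ such that the following hold for every $h\ge0$.

(a) $cL\le d_W\le 8L$ and $cL\le d_K\le CL$.

(b) $d_W\le EW^3$ and $d_K\le C\,EW^3$, where $EW^3\in(0,\infty]$.

(c) If $h$ has order at most $k$, then $d_K\asymp d_W\asymp\Lambda\asymp\Lambda_D$, with constants depending only on $k$. In particular, (1) holds.

In (b), $EW^3$ is the third cumulant, with no absolute value. The constants in (a) and (b) do not depend on the order.

**Corollary (Lindeberg–Feller).** Consider a sequence of square-integrable Poisson U-statistics of order $k$ with nonnegative kernels and positive variances. The spaces and intensities may vary. Then $W_n$ converges in law to $N$ if and only if
$$\sigma_n^{-2}\sum_{j=1}^k\int f_{j,n}^2\,\mathbf 1\{f_{j,n}>\epsilon\sigma_n\}\,d\mu_n^j\to0\quad\text{for every }\epsilon>0 .$$

Indeed, convergence in law to $N$ is equivalent to $d_K\to0$. Since $\sum_j j!\|f_j\|_2^2=\sigma^2$, the displayed condition is equivalent to the right side of (1) tending to $0$.

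**Theorem 2.** Let $h$ be a real kernel of order at most $k$, and let $\rho=\operatorname{Var}\bar F/\sigma^2$. Then, with $C$ absolute,
$$d_W\le8L,\qquad d_K\le C\,2^k\rho^{3/2}L .$$
Moreover,
$$\Lambda\le L\le 2\cdot4^k\Lambda,\qquad \Lambda_D/k\le L\le k\Lambda_D. \tag{2}$$

We claim no lower bound for signed kernels. When there is strong cancellation, fourth-order bounds can be better than Theorem 2.

### 1.3 Rescaled stationary kernels

We now describe the setting of the main theorem of [LP2], Theorem 6.2. Numbering refers to the arXiv version of May 2012.

Let $X\subset\mathbb R^d$ be compact, with positive volume and null boundary. Let $(M,\nu)$ be a probability space of marks, and let $\mu=\mathrm{Leb}\otimes\nu$. Let $K$ be a symmetric function on $(\mathbb R^d\times M)^k$ that is invariant under spatial translations and not a.e. zero. For a Poisson process $\eta_\lambda$ of intensity $\lambda\mu$ on $X\times M$ and dilation factors $\alpha=\alpha_\lambda\to\infty$, put
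$$F_\lambda=\sum_{\mathbf x\in\eta_{\lambda,\ne}^k}K(\alpha\mathbf x),\qquad m=\lambda\alpha^{-d},$$
$$v_\lambda=\alpha^d\max(m^k,m^{2k-1}),\qquad n_\lambda=\alpha^d\min(m,m^k).$$
Let $K_j=\int|K|\,d\mu^{k-j}$, a function of $j$ points. Let $\mu_j^0$ denote integration over $j$ marked points with the location of the first fixed at the origin. Consider the condition
$$(M_p)\qquad \int K_j^p\,d\mu^0_j<\infty\quad(1\le j\le k).$$

Theorem 6.2 of [LP2] assumes weighted, stronger forms of both $(M_2)$ and $(M_4)$, together with a further technical condition. It states that $\operatorname{Var}F_\lambda\asymp v_\lambda$ and
$$d_W\le C\alpha^{-d/2}\max\big(1,m^{-k},m^{-2(k-1)}\big)^{1/2}. \tag{3}$$

**Theorem 3.** Assume $(M_2)$. Assume also that $m$ is bounded above or that $\int K(\cdot,\mathbf y)\,\mu^{k-1}(d\mathbf y)$ is not a.e. zero; the latter is automatic if $K\ge0$. Then, for large $\lambda$ and with constants independent of $\lambda$, we have $\operatorname{Var}F_\lambda\asymp v_\lambda$ and
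$$d_K+d_W\le C\sum_{j=1}^k\int K_j^2\min\big(1,K_j/\sqrt{n_\lambda}\big)\,d\mu_j^0 . \tag{4}$$
In particular, the central limit theorem holds whenever $n_\lambda\to\infty$. If $(M_p)$ also holds for some $2<p\le3$, both distances are $O(n_\lambda^{1-p/2})$.

If $K\ge0$, then in addition:

(i) Both distances are at least $c\min(1,n_\lambda^{-1/2})$. Thus $n_\lambda\to\infty$ is necessary for the central limit theorem, and the rate under $(M_3)$ is exact.

(ii) If $m\asymp1$, then each distance is $O(n_\lambda^{-1/2})$ if and only if $(M_3)$ holds.

The rate $n_\lambda^{-1/2}$ improves (3) by the factor $m^{-1/2}$ when $m\ge1$, and by $m^{(k-2)/2}$ when $m\le1$ and $k\ge2$. For subgraph counts, this upper bound on $d_W$ is already in [LP2, Theorem 3.3].

The nondegeneracy assumption cannot be dropped from the variance statement, here or in [LP2]. If $m\to\infty$ and the signed first projection vanishes, Section 8 shows that the variance is $o(v_\lambda)$.

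### 1.4 Method and credit

The Stein identity of Section 3 is a Poisson form of the decomposition of Barbour, Karoński and Ruciński [BKR]. For $h\ge0$ it gives a monotone zero-bias coupling in the sense of [GR], and the Wasserstein upper bounds follow quickly.

The main work lies in the Kolmogorov bound and the lower bound. The former uses the concentration inequality approach of Chen and Shao [CS1, CS2]. We have no dependency graph of bounded degree (see [J] for a recent truncated-moment bound in that setting). We use instead a truncation of the kernel and a covariance comparison in the style of Newman [Ne].

## 2. Preliminaries

### Reduction

It suffices to prove Theorems 1 and 2 when $\mu$ is finite and $h$ is bounded and of finite order. To see this, take $\mathbb X_n\uparrow\mathbb X$ of finite measure and set
$$h_n(S)=h(S)\,\mathbf 1\{S\subset\mathbb X_n,\ |S|\le n,\ |h(S)|\le n\}.$$
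By dominated convergence, $U_{h_n}\to F$ and $U_{|h_n|}\to\bar F$ in $L^2$. Hence $\sigma_n\to\sigma$ and $\rho_n\to\rho$.

The quantities $L,\Lambda,\Lambda_D$ converge by monotone convergence, because replacing $\sigma_n$ by $\sigma$ changes them by factors tending to $1$. If $h\ge0$, monotone convergence also gives $EW_n^3\to EW^3$. The upper bounds therefore pass to the limit. We prove the lower bound in the form $Eg_0(W)\ge L/200$ for a fixed $g_0\in C_c^\infty(\mathbb R)$, and this passes to the limit too.

In Sections 2–7 we make this reduction and normalize $\sigma=1$. All functionals that occur are then bounded by polynomials in $|\eta|$. The letter $C$ denotes absolute constants.

### Identities

The multivariate Mecke formula [LaP, Theorem 4.4] and the definition of $dS$ give
$$E\sum_{S\subset\eta}g(S,\eta)=\int Eg(S,\eta\cup S)\,dS, \tag{5}$$
$$\int\sum_{A\subset S}g(A,S\setminus A)\,dS=\iint g(A,B)\,dA\,dB. \tag{6}$$
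For a kernel $a$, put
$$a_S(B)=\sum_{\emptyset\ne A\subset S}a(A\cup B),\qquad \zeta_a(S)=\sum_{\emptyset\ne A\subset S}a_*(A).$$
Then $\Delta_SU_a=U_{a_S}$ and $E\Delta_SU_a=\zeta_a(S)$. From (5) and (6),
$$\operatorname{Cov}(U_a,G)=\int a(S)\,E\Delta_SG\,dS,\qquad \operatorname{Cov}(U_a,U_b)=\int a\,\zeta_b\,dS=\int_{A\neq\emptyset}a_*b_*\,dA, \tag{7}$$
$$\int a(S)\,b_S(B)\,dS=\int_{A\ne\emptyset}a_*(A)\,b(A\cup B)\,dA. \tag{8}$$

### Covariance comparison

The Harris–FKG inequality [LaP, Theorem 20.4] says that increasing square-integrable functionals of $\eta$ have nonnegative covariance.

Write $G\preceq H$ if $|\Delta_SG|\le\Delta_SH$ for every $S$ and every configuration. Then $H+G$ and $H-G$ are increasing. Applying Harris–FKG to $\operatorname{Cov}(H+G,H'\pm G')+\operatorname{Cov}(H-G,H'\mp G')$ gives
$$G\preceq H,\ G'\preceq H'\quad\Longrightarrow\quad|\operatorname{Cov}(G,G')|\le\operatorname{Cov}(H,H'). \tag{9}$$
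The relation $G\preceq H$ is preserved when a 1-Lipschitz function is applied to $G$. Since $F\preceq\bar F$, we have $\rho\ge1$, and $\rho=1$ if $h\ge0$.

### Truncation

On $[0,\infty)$ the function $\psi$ is increasing, convex and 1-Lipschitz, with $\psi(tz)\le t^2\psi(z)$ for $t\ge1$. It satisfies
$$\psi(z)\le z(z\wedge1)\le2\psi(z),\qquad \sum_{i=1}^l\psi(z_i)\le\psi\Big(\sum_{i=1}^lz_i\Big)\le l\sum_{i=1}^l\psi(z_i). \tag{10}$$

Put $Z_S=\Delta_S\bar F$ and $\zeta(S)=EZ_S=\zeta_{|h|}(S)$. Both increase with $S$, and $Z_S$ also increases with $\eta$. For $0<r\le1$, let $h^r=h\mathbf 1\{\zeta\le r\}$. Jensen's inequality gives
$$\int|h|\,\psi(\zeta)\,dS\le L,\qquad\text{and hence}\qquad \varepsilon_r:=\int|h|\,\zeta\,\mathbf 1\{\zeta>r\}\,dS\le\frac{2L}r. \tag{11}$$

## 3. A Stein identity and the Wasserstein bounds

Let $a$ be a kernel and $G=U_a-EU_a$. Let $f$ be locally absolutely continuous, with a polynomially bounded Borel version $f'$ of its derivative. By (7),
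$$E[Gf(G)]=\int a(S)\,E\Big[U_{a_S}\int_0^1f'(G+u\Delta_SG)\,du\Big]dS .$$
Apply (5) to the sum $U_{a_S}$. Since $\iint a(S)a_S(B)\,dB\,dS=\operatorname{Var}G$, we obtain
$$E[Gf(G)]-\operatorname{Var}(G)\,Ef'(G)=\iint a(S)a_S(B)\int_0^1E\big[f'(G+\Theta^a)-f'(G)\big]\,du\,dB\,dS, \tag{12}$$
where
$$\Theta^a=(1-u)\Delta_BG+u\Delta_{S\cup B}G,\qquad |\Theta^a|\le\Delta_{S\cup B}U_{|a|}.$$
Write $\Theta=\Theta^h$. For a function $Y$ of $(S,B,u,\eta)$, put
$$\langle Y\rangle=\iint|h|(S)\,|h|_S(B)\int_0^1EY\,du\,dB\,dS .$$
Note that $\langle1\rangle=\rho$.

**Lemma 4.** $\langle Z_{S\cup B}\wedge1\rangle\le4L$.

*Proof.* We have $Z_{S\cup B}=Z_S(\eta\cup B)+Z_B$. By (5) and (10),
$$\langle Z_S(\eta\cup B)\wedge1\rangle=\int|h(S)|\,E[Z_S(Z_S\wedge1)]\,dS\le2L.$$
Also $E[Z_B\wedge1]\le\zeta(A\cup B)\wedge1$ for every $A$. So (8), (6) and (11) give
$$\langle Z_B\wedge1\rangle\le\iint_{A\ne\emptyset}|h|_*(A)\,|h|(A\cup B)\,(\zeta(A\cup B)\wedge1)\,dA\,dB=\int|h|\,\zeta\,(\zeta\wedge1)\,dS\le2L.\qquad\square$$

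By [CGS, Lemma 2.4], $d_W$ is at most the supremum of $|E[Wf(W)-f'(W)]|$ over $f$ with $\|f'\|_\infty\le1$ and $\|f''\|_\infty\le2$. Therefore (12) and Lemma 4 give
$$d_W\le2\langle|\Theta|\wedge1\rangle\le8L.$$

If $h\ge0$, then $\Theta\ge0$. Taking $f(w)=w^2$ in (12) gives
$$EW^3=2\langle\Theta\rangle=\langle Z_B+Z_{S\cup B}\rangle\ge\int h(S)\,EZ_S^2\,dS\ge L .$$
Thus $d_W\le EW^3$. The Kolmogorov bound in Theorem 1(b) will follow from part (a).

## 4. Concentration in intervals of random length

Set $\kappa=1$ if $h\ge0$, and $\kappa=2^k$ otherwise.

**Proposition 5.** For every increasing functional $Y_0\ge0$ of polynomial growth,
$$\sup_sP(|W-s|\le Y_0)\le C\kappa\sqrt\rho\,(L+EY_0)+C\operatorname{Cov}(\bar F,Y_0).$$

*Proof.* We may assume $L\le1/44$. Put $r=22L\in(0,1/2]$ and $Y=Y_0+r$. Choose
$$(a,b)=(h,h^r)\ \text{ if }h\ge0,\qquad (a,b)=(h^r,h)\ \text{ otherwise},$$
and define
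$$T_S=\Delta_SU_b,\qquad \bar T_S=\Delta_SU_{|b|}\le Z_S,\qquad\Gamma=\int|a(S)|\,\bar T_S\,dS .$$
Then $|T_S|\le\bar T_S$ and $T_S\preceq\bar T_S$. By (7) and (11),
$$\int a(S)\,ET_S\,dS=\operatorname{Cov}(U_{h^r},F)\ge1-2L/r. \tag{13}$$

**Step 1: $\operatorname{Var}\Gamma\le\gamma^2$, where $\gamma=\kappa r\sqrt\rho$.**

We claim that $\zeta_{|a|}(V)\le\kappa r$ whenever $V$ is contained in a configuration at which $b\neq0$. If $h\ge0$, this follows from the monotonicity of $\zeta$.

In the signed case $|V|\le k$, so it suffices to show that $|a|_*(A)\le r$ for all $A\neq\emptyset$. If $|a|_*(A)>0$, then $A\subset S$ for some $S$ with $\zeta(S)\le r$. Hence $|a|_*(A)\le|h|_*(A)\le\zeta(S)\le r$, which proves the claim.

By (8), $\Gamma=U_g$ with $g(B)=\int_{A\ne\emptyset}|a|_*(A)\,|b|(A\cup B)\,dA$. By (6) and the claim,
$$g_*(B')=\int\zeta_{|a|}(V)\,|b|(V\cup B')\,dV\le\kappa r\,|h|_*(B').$$
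The variance bound now follows from (7).

**Step 2: an upper estimate.** Fix $s$ and define
$$\phi(w,y)=\int_s^we^{-|t-s|/y}\,dt,\qquad \xi_u=e^{-|W+u-s|/Y},\qquad Q=\sup_{t}Ee^{-|W-t|/Y}.$$
Then $|\phi(w,y)|\le y$ and $|\partial_y\phi|\le1$. Also $E\xi_u\le Q$ for every real $u$, and $\int_{\mathbb R}\xi_u^2\,du=Y$.

Consider
$$I:=E\int a(S)\int_0^{T_S}\xi_u\,du\,dS\le E\int a(S)\big[\phi(W+\Delta_SW,Y)-\phi(W,Y)\big]dS .$$
In the signed case this is an equality. If $h\ge0$, it holds because $a\ge0$ and $T_S\le\Delta_SW$.

By (7), the right side differs from $\operatorname{Cov}(U_a,\phi(W,Y))$ by at most $\int|h|\,E\Delta_SY\,dS=\operatorname{Cov}(\bar F,Y)$. Moreover $|U_a-EU_a|\preceq\bar F$ and $\operatorname{Var}U_a\le\rho$. So (9) gives
$$I\le E\big[|U_a-EU_a|\,Y\big]+\operatorname{Cov}(\bar F,Y)\le\sqrt\rho\,EY+2\operatorname{Cov}(\bar F,Y). \tag{14}$$

**Step 3: a lower estimate.** Put
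$$\omega(u)=1\wedge\frac{|u|}r,\qquad H(z)=\int_0^z\omega(u)\,du,\qquad\theta(x)=1\wedge(2x-1)_+ .$$
The function $H$ is 1-Lipschitz, and $H(z)\le\min(z,z^2/(2r))\le\psi(z)/r$ for $z\ge0$. The function $\theta$ is 2-Lipschitz, and $\mathbf 1\{x\ge1\}\le\theta(x)\le\mathbf 1\{x\ge1/2\}$.

Since $|\log\xi_u-\log\xi_0|\le|u|/r$, we have $|\xi_u-\xi_0|\le\omega(u)(\xi_0+\xi_u)$. Therefore
$$\Big|\int_0^{T_S}\xi_u\,du-T_S\xi_0\Big|\le H(\bar T_S)\,\xi_0+\int_{\mathbb R}\omega(u)\,\theta(\bar T_S/|u|)\,\xi_u\,du .$$
It follows that $I\ge E[G\xi_0]-\int_{\mathbb R}E[J_u\xi_u]\,du$, where
$$G=\int\big(a(S)T_S-|a(S)|H(\bar T_S)\big)dS,\qquad J_u=\omega(u)\int|a(S)|\,\theta(\bar T_S/|u|)\,dS .$$

By (13) and the bound on $H$,
$$EG\ge1-\frac{3L}r,\qquad \int_{\mathbb R} EJ_u\,du\le2\int|a(S)|\,EH(2\bar T_S)\,dS\le\frac{8L}r .$$
The Lipschitz bounds give $G\preceq2\Gamma$ and $J_u\preceq2\Gamma/(|u|\vee r)$. By (9) and Step 1,
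$$\operatorname{Var}G\le4\gamma^2,\qquad\int_{\mathbb R}\operatorname{Var}J_u\,du\le16\gamma^2/r .$$

Split $G$ and $J_u$ into their means and centered parts. Cauchy–Schwarz, applied on $\Omega$ for $G$ and on $\Omega\times\mathbb R$ for $J$, yields
$$I\ge\Big(1-\frac{3L}r\Big)E\xi_0-2\gamma-\frac{8L}rQ-4\gamma\sqrt{EY/r}.$$

Since $EY\ge r$, the two terms containing $\gamma$ total at most $6\kappa\sqrt\rho\,EY$. Combine this with (14) and take the supremum over $s$. As $11L/r=1/2$,
$$Q/2\le7\kappa\sqrt\rho\,EY+2\operatorname{Cov}(\bar F,Y).$$
Finally, $P(|W-s|\le Y_0)\le eQ$. $\square$

## 5. The Kolmogorov upper bound

Recall that $h^1=h\mathbf 1\{\zeta\le1\}$. For a finite configuration $V$, put
$$X_V=1\wedge\Delta_VU_{|h^1|}\le 1\wedge Z_V .$$
This is an increasing functional. The next lemma controls the covariance term in Proposition 5. It is also used for the lower bound.

**Lemma 6.** $\operatorname{Cov}(\bar F,X_V)\le EX_V$.

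*Proof.* Let $z=|h^1|_V$. Then $X_V=U_z\,q$, where $q=1/(1\vee U_z)$ is decreasing. If $z(B)>0$, then $\zeta(B)\le1$.

The functional $\bar F(\eta\cup B)-E\bar F$ is increasing and has mean $\zeta(B)$. By (5) and Harris–FKG,
$$\begin{aligned}\operatorname{Cov}(\bar F,X_V)&=\int z(B)\,E\big[(\bar F(\eta\cup B)-E\bar F)\,q(\eta\cup B)\big]dB\\&\le\int z(B)\,\zeta(B)\,Eq(\eta\cup B)\,dB\le E[U_zq].\qquad\square\end{aligned}$$

Let $W'=U_{h^1}-EU_{h^1}$, $R=\bar F-U_{|h^1|}$ and $R'=R+ER$. Then $|W-W'|\le R'$. By (7), (9) and (11),
$$ER\le\operatorname{Cov}(\bar F,R)=\varepsilon_1\le2L,\qquad|1-\operatorname{Var}W'|=|\operatorname{Cov}(W-W',W+W')|\le4L .$$
Proposition 5 with $Y_0=R'$ gives
$$|P(W\le t)-P(W'\le t)|\le P(|W-t|\le R')\le C\kappa\sqrt\rho\,L . \tag{15}$$
With $Y_0=X_V+R'$ and Lemma 6, it gives, for all $s$ and $V$,
$$\begin{aligned}P\big(|W'-s|\le\Delta_VU_{|h^1|}\big)&\le P(X_V=1)+P(|W-s|\le X_V+R')\\&\le C\kappa\sqrt\rho\,(L+EX_V).\end{aligned} \tag{16}$$

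Let $\Phi$ be the distribution function of $N$. Let $f$ be the bounded solution of Stein's equation
$$f'(w)=wf(w)+\mathbf 1\{w\le t\}-\Phi(t),$$
and use this equation to define $f'$ at $t$. By [CGS, Lemma 2.3], $|f'|\le1$, and $wf(w)$ is increasing with absolute value at most $1$. So there is a measure $\nu_t$ of mass at most $3$ such that, for all $w,x$,
$$|f'(w+x)-f'(w)|\le\int\mathbf 1\{|w-s|\le|x|\}\,\nu_t(ds).$$
Apply (12) with $a=h^1$, followed by (16) and Lemma 4:
$$|P(W'\le t)-\Phi(t)|\le4L+C\kappa\sqrt\rho\,\langle L+X_{S\cup B}\rangle\le C\kappa\rho^{3/2}L .$$
Together with (15), this proves the upper bounds on $d_K$ in Theorems 1(a) and 2.

## 6. The lower bound

Let $h\ge0$ and $\mathcal E=\{|W|\le4\}$. We first show that
$$D:=\langle(Z_{S\cup B}\wedge1)\mathbf 1_{\mathcal E}\rangle\ge L/5. \tag{17}$$

By (9) and Lemma 6,
$$E[|W|X_V]\le E|W|\,EX_V+\operatorname{Cov}(F,X_V)\le2EX_V.$$
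Markov's inequality then gives $E[X_V\mathbf 1_{\mathcal E}]\ge EX_V/2$. Also $X_{S\cup B}\ge X_S(\eta\cup B)$. Using (5), (10) and the fact that $\psi$ is 1-Lipschitz,
$$2D\ge\int h\,E[Z_SX_S]\,dS\ge\int h\,E\psi(\Delta_SU_{h^1})\,dS\ge L-\int h\,E\Delta_SR\,dS=L-\varepsilon_1 .$$

Next, $P(\mathcal E^c)\le1/16$ and $\int h_S(B)\,dB=\zeta(S)$. So whenever $\zeta(S)>1$,
$$\begin{aligned}\int h_S(B)\,E[(Z_{S\cup B}\wedge1)\mathbf 1_{\mathcal E}]\,dB&\ge E[Z_S(Z_S\wedge1)]-\frac{\zeta(S)}{16}\\&\ge\psi(\zeta(S))-\frac{\zeta(S)}{16}\ge\frac{7}{16}\zeta(S).\end{aligned}$$
Hence $D\ge7\varepsilon_1/16$. Thus $L\le2D+16D/7\le5D$, which is (17).

Since $uZ_{S\cup B}\le\Theta\le Z_{S\cup B}$, (17) and Lemma 4 give
$$\langle(\Theta\wedge1)\mathbf 1_{\mathcal E}\rangle\ge L/10,\qquad\langle\Theta\wedge1\rangle\le4L .$$
For fixed $(S,B,u)$, the functional $\Theta$ is increasing and $\mathbf 1\{W<-50\}$ is decreasing. By Harris–FKG and Chebyshev's inequality,
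$$\langle(\Theta\wedge1)\mathbf 1\{W<-50\}\rangle\le4L/2500 .$$

Fix once and for all a function $f\in C_c^\infty(\mathbb R)$ with
$$|f'|\le1,\qquad |f''|\le1,\qquad f''\ge0\text{ on }[-50,\infty),\qquad f''\ge\tfrac1{10}\text{ on }[-4,5].$$
To construct it, let $f'$ rise from $-1$ to $0$ on $[-50,6]$, with slope $1/10$ on $[-4,5]$, and vanish afterwards. Extend $f'$ to the left with compact support and total integral zero.

Because $\Theta\ge0$,
$$f'(W+\Theta)-f'(W)\ge\tfrac1{10}(\Theta\wedge1)\mathbf 1_{\mathcal E}-2(\Theta\wedge1)\mathbf 1\{W<-50\}.$$
Put $g_0(w)=wf(w)-f'(w)$. By (12),
$$Eg_0(W)\ge\frac L{100}-\frac{8L}{2500}\ge\frac L{200}.$$
Since $Eg_0(N)=0$, the left side is at most $\|g_0'\|_\infty d_W$, and also at most $\|g_0'\|_1d_K$. This completes the proof of Theorem 1(a) and (b).

## 7. Proof of (2)

By (6), $\Lambda=\int|h(S)|\sum_{\emptyset\ne A\subset S}\psi(|h|_*(A))\,dS$. So (10) gives
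$$\Lambda\le\int|h|\,\psi(\zeta)\,dS\le2^k\Lambda . \tag{18}$$
With (11), this shows $\Lambda\le L$.

For the reverse inequality, let $a=|h^1|$. By (7) and Cauchy–Schwarz, for $|S|\le k$,
$$E(\Delta_SU_a)^2=\int\Big(\sum_{\emptyset\ne A\subset S}a_*(A\cup B)\Big)^2dB\le2^k\sum_{\emptyset\ne A\subset S}\int a_*(A\cup B)^2\,dB .$$
Integrate against $a(S)\,dS$ and use (6) three times:
$$\begin{aligned}2^{-k}\int a(S)\,E(\Delta_SU_a)^2\,dS&\le\iint_{A\ne\emptyset}a_*(A)\,a_*(A\cup B)^2\,dA\,dB=\int\zeta_a(V)\,a_*(V)^2\,dV\\&=\int a(S)\sum_{\emptyset\neq V\subset S}\zeta_a(V)\,a_*(V)\,dS\le\int a\,\zeta^2\,dS .\end{aligned}$$

Now use $\psi(Z_S)\le Z_S$ when $\zeta(S)>1$, and $\psi(Z_S)\le(\Delta_SU_a)^2+\Delta_SR$ otherwise. This gives
$$L\le2\varepsilon_1+2^k\int|h|\,\zeta^2\,\mathbf 1\{\zeta\le1\}\,dS\le2^{k+1}\int|h|\,\psi(\zeta)\,dS.$$
By (18), $L\le2\cdot4^k\Lambda$.

Finally, for $S\subset\eta$ let $\delta_S=\bar F(\eta)-\bar F(\eta\setminus S)$, and write $\delta_x=\delta_{\{x\}}$. By (5),
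$$L=E\sum_{S\subset\eta}|h(S)|\,\psi(\delta_S),\qquad \Lambda_D=E\sum_{x\in\eta}\delta_x\psi(\delta_x)=E\sum_{S\subset\eta}|h(S)|\sum_{x\in S}\psi(\delta_x).$$
Since $\max_{x\in S}\delta_x\le\delta_S\le\sum_{x\in S}\delta_x$, (10) gives $\Lambda_D/k\le L\le k\Lambda_D$. This completes the proofs of Theorems 1 and 2. $\square$

## 8. Proof of Theorem 3

After dilation, $F_\lambda=U_h$ with $h=k!K$, for a Poisson process of intensity $m\mu$ on $\alpha X\times M$.

For $t\in X$, define $K_j^{\alpha,t}$ as $K_j$ was defined, but with $|K|$ multiplied by the indicator that all $k$ locations lie in $\alpha(X-t)$. Then $K_j^{\alpha,t}\le K_j$. For $t$ in the interior of $X$, also $K_j^{\alpha,t}\to K_j$.

Write the location of the first point as $\alpha t$. By stationarity, for every measurable $\varphi\ge0$ with $\varphi(0)=0$,
$$\int_{|A|=j}\varphi(|h|_*(A))\,dA=\frac{\alpha^dm^j}{j!}\int_X\int\varphi\Big(\frac{k!}{(k-j)!}m^{k-j}K_j^{\alpha,t}\Big)\,d\mu_j^0\,dt. \tag{19}$$

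**The variance.** We have $E\bar F<\infty$ because $K_1\in L^2(\nu)\subset L^1(\nu)$. By (19), $(M_2)$ and dominated convergence,
$$\int_{|A|=j}|h|_*^2\,dA=(c_j+o(1))\,\alpha^dm^{2k-j},\qquad c_j>0.$$
The same argument applies to $h_*$, with constants $c_j'\in[0,c_j]$. Here $c_k'=c_k$, and $c_1'>0$ exactly when the signed first projection is not a.e. zero.

Formula (7) holds for arbitrary nonnegative integrable kernels by Tonelli's theorem, so $\bar F\in L^2$. Under our assumptions, (7) then gives $\operatorname{Var}F_\lambda\asymp\operatorname{Var}\bar F\asymp v_\lambda$. In particular, $\rho$ is bounded.

**The distances.** Taking $\varphi=\chi(\cdot/\sigma)$ in (19),
$$\Lambda\asymp\sum_{j=1}^kw_j\int_X\int(K_j^{\alpha,t})^2\min(1,s_jK_j^{\alpha,t})\,d\mu_j^0\,dt,\qquad w_j=\frac{\alpha^dm^{2k-j}}{v_\lambda},\quad s_j=\frac{m^{k-j}}{\sqrt{v_\lambda}}.$$
We have $w_j\le1$ and $s_j\le n_\lambda^{-1/2}$. Both are equalities for $j=1$ if $m\ge1$, and for $j=k$ if $m\le1$.

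Theorem 2 now gives (4). Its two consequences follow from dominated convergence and from $\min(1,z)\le z^{p-2}$.

For $K\ge0$, both distances are comparable to $\Lambda$ by Theorem 1(c). To prove (i), keep the term with equality, and use $\min(1,sz)\ge\min(1,s)\min(1,z)$ and Fatou's lemma.

For (ii), all $w_j\asymp1$ and all $s_j\asymp n_\lambda^{-1/2}\to0$. Fatou's lemma gives
$$\liminf\sqrt{n_\lambda}\,\Lambda\ge c\sum_j\int K_j^3\,d\mu_j^0,$$
so the rate $n_\lambda^{-1/2}$ forces $(M_3)$. The converse follows from (4). $\square$

## 9. Exact rates in three models

For $\tau>2$ and $n\to\infty$, let
$$\mathcal R_\tau(n)=\int_1^\infty t^{1-\tau}\min(1,t/\sqrt n)\,dt\asymp\begin{cases}n^{-1/2},&\tau>3,\\ n^{-1/2}\log n,&\tau=3,\\ n^{1-\tau/2},&2<\tau<3.\end{cases}$$
The integral over $[1,\sqrt n]$ has the same order. In each example the Poisson process has unit intensity in a window of volume $n$.

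### Singular edge weights

In a cube in $\mathbb R^d$, let
$$F=\sum_{\{x,y\}\subset\eta}|x-y|^{-s}\mathbf 1\{|x-y|\le1\},\qquad 0<s<d/2.$$
Then $f_1\asymp1$ and $\sigma^2\asymp n$. By (1),
$$d_K\asymp d_W\asymp n^{-1/2}+\int_0^1r^{d-1-2s}\min(1,r^{-s}n^{-1/2})\,dr\asymp\mathcal R_{d/s}(n).$$
The rates $n^{1/p-1}$ of [T] require $2p<d/s$. They are therefore not optimal for any $s\in[d/4,d/2)$. This answers the optimality question of [T] for these functionals.

### The Boolean model

Attach to the points in the cube independent radii with $P(R>r)=r^{-a}$ for $r\ge1$. Let
$$F=\sum_{\{x,y\}\subset\eta}|x-y|^s\,\mathbf 1\{|x-y|\le R_x+R_y\},\qquad s\ge0,\quad\tau=\frac a{d+s}>2 .$$
We have $c\min(R,n^{1/d})^{d+s}\le f_1(x,R)\le CR^{d+s}$. Integrating over the larger of the two radii gives $\int f_2^2\,d\mu^2\le Cn\,ER^{d+2s}$. Hence $\sigma^2\asymp n$.

In the same way, since $t\chi(z)\le\chi(tz)$ for $t\ge1$,
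$$\int\chi(f_2/\sigma)\,d\mu^2\le Cn\,E\big[R^d\chi(R^s/\sqrt n)\big]\le Cn\,E\chi(R^{d+s}/\sqrt n).$$
So (1) gives $d_K\asymp d_W\asymp\mathcal R_\tau(n)$.

The rate is thus $n^{-1/2}$ exactly when $a>3(d+s)$. This corrects and sharpens [LP2, Proposition 8.3], which states that rate for $a>2(d+s)$ but whose proof uses $a>4(d+s)$.

### Cliques in the age-dependent random connection model

On a circle of length $n$, give the points uniform marks in $(0,1)$. For $u<v$, join $(x,u)$ and $(y,v)$ when $|x-y|\le\beta u^{-\gamma}v^{\gamma-1}$, where $\beta>0$ and $0<\gamma<1/2$. Let $F$ count the $k$-cliques, $k\ge2$.

Theorem 1 of [HLO] gives $d_W=O(n^{-(p-1)/2})$ for $1<p<1/\max(2\gamma,1-\gamma)$. This exponent is always below $1/4$. We show that
$$d_K\asymp d_W\asymp\mathcal R_{1/\gamma}(n).$$

Let $N^-(z)$ and $N^+(z)$ count the neighbors of $z=(x,u)$ with lower and higher marks. They are Poisson variables with means at most $C$ and $Cu^{-\gamma}$ respectively. Write $q\to z$ if $q$ is a neighbor of $z$ with higher mark. Classifying cliques by their highest vertex gives
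$$\Delta_{\{z\}}F\le N^-(z)^{k-1}+\sum_{q\in\eta,\ q\to z}N^-(q)^{k-2}.$$
By Hölder's inequality, the Mecke formula and Cauchy–Schwarz, the third moment of the sum is at most
$$\int_{q\to z}E\big[(1+N^+(z))^2N^-(q)^{3(k-2)}\big]\,dq\le Cu^{-3\gamma}.$$
Thus $\|\Delta_{\{z\}}F\|_3\le Cu^{-\gamma}$.

Conversely, any two points within distance $\beta$ are joined, and $z$ is joined to every point within distance $\beta u^{-\gamma}$. Hence $f_1(z)\ge c\min(u^{-\gamma},n)$.

By (7) and the Poincaré inequality [LaP, Theorem 18.7],
$$\int f_1^2\,d\mu\le\sigma^2\le\int E(\Delta_{\{z\}}F)^2\,\mu(dz),$$
so $\sigma^2\asymp n$. The two estimates above give $\Lambda_D\le C\mathcal R_{1/\gamma}(n)$ and $\Lambda\ge c\mathcal R_{1/\gamma}(n)$. Theorem 1(c) finishes the proof.
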